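\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mah}{Mah}

\begin{document}

\title{A certified trace test and its optimal precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Numerical algebraic geometry decides whether all solutions have been found by testing whether a trace is linear. This is a test of exact equality, so a computation at finite precision has served only as evidence. We prove a gap theorem: if $k$ witness points are incomplete, then at a random slice their trace misses linearity by an amount that can be bounded below in advance. For graphs of rational maps with integer coefficients, the number of bits needed is linear in $k$, and this order is optimal. It is quadratic in $k$ for arbitrary parametrized varieties, and polynomial in $k$ for curves given by equations and one rational point. The B\'ezout number enters only through its logarithm. The trace test thereby becomes a rigorous randomized proof of degrees, multidegrees and generic root counts.
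\end{abstract}
\maketitle

\section{Introduction}

Homotopy continuation finds solutions of polynomial systems, and $\alpha$-theory or interval arithmetic proves that they are genuine \cite{HS,BRT}. Paths and monodromy permutations can be certified too \cite{DL}. All of this bounds the number of solutions from below. The standard tool for the opposite inequality is the trace test of Sommese, Verschelde and Wampler \cite{SVW}: a nonempty subset of a general linear section of an irreducible variety is the whole section exactly when its sum moves linearly under parallel translation of the slice. Hauenstein and Rodriguez \cite{HR} extended the test to multiprojective varieties in order to verify generic root counts, and further versions appear in \cite{LRS,BB,BBBY}.

Each of these tests asks whether a number is zero, while a computation shows only that it is small. Alt's problem illustrates the difference. Its count of $1442$ was computed in 1992 \cite{WMS} and passed the trace test in \cite{HR}, but it became a theorem only in 2026, through an argument made for that problem \cite{Bry}. The obvious separation bound is of no use. For $k$ points on a variety of degree $D$, the tested quantity is an algebraic number of degree up to $\binom Dk$, and $D$ is unknown and may be exponential in the number of variables.

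We show that the trace test is sound at a precision governed by the number $k$ of points already found. For the graph of a rational map, $k$ times a polynomial in the input size and the logarithm of a condition number is enough, and linear growth in $k$ is necessary. We know of no earlier soundness bound for the trace test that is polynomial in $k$. The closest work takes other routes. One may leave the numerical setting and reconstruct exact equations from approximate or lifted solutions \cite{CHMP,GLS,AHS}, at a cost polynomial in the degree and height of what is reconstructed. One may also bound the distance from a given bivariate polynomial to the reducible ones \cite{KM}, which requires that polynomial and depends on its full degree. Here no equation is ever computed.

Definitions and the main theorem follow in Sections~\ref{sec:def} and~\ref{sec:main}. Section~\ref{sec:abel} turns a small trace into approximate equations. Section~\ref{sec:param} treats parametrized varieties, Section~\ref{sec:graph} obtains the linear bound for graphs, and Section~\ref{sec:curve} treats curves given by equations. The certified test and its multiprojective form are in Section~\ref{sec:alg}. The examples of Section~\ref{sec:ex} give the lower bounds.

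\subsection{Partial witness sets}\label{sec:def}

We write $|\cdot|$ for the largest modulus of an entry of a vector or matrix, $\|f\|$ for the sum of the moduli of the coefficients of a polynomial, and $\bG=\mathbb Z[\sqrt{-1}]$. Logarithms are binary. Let $X\subset\bC^M$ be an irreducible variety of dimension $n\ge1$ and degree $D$. A \emph{slice} is a pair $u=(A,b)\in\bC^{n\times M}\times\bC^n$, which stands for the linear space $Az=b$.

\begin{defn}\label{def:pws}
Let $0<\rho\le1/2$ and $u_0=(A_0,b_0)$ with $|u_0|\le1/\rho$. A \emph{partial witness set} of radius $\rho$ at $u_0$ consists of $k\ge1$ maps $w_1,\dots,w_k$ to $X$, holomorphic near the polydisc $|u-u_0|\le\rho$, such that on this polydisc the points $w_i(u)$ are distinct and
\[
Aw_i(u)=b,\qquad |w_i(u)|\le1/\rho .
\]
Then $k\le D$, and the set is \emph{complete} if $k=D$. Its \emph{trace} is $\tau=w_1+\dots+w_k$, and its \emph{residual} is
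\[
T(A,b,c)=\tau(A,b+c)-2\tau(A,b)+\tau(A,b-c).
\]
A \emph{random test point} is a triple $(A,b,c)$ whose entries are independent and uniform on the circles of radius $\rho/4$ about the entries of $(A_0,b_0,0)$.
\end{defn}

Such data are what interval certification provides when the slice is allowed to vary in a box. Thus $\rho$ is known a posteriori, and $1/\rho$ acts as a condition number of the points found. Nothing is assumed about the points not found.

\begin{defn}\label{def:input}
We consider three ways of giving $X$ by polynomials over $\bG$ of degree at most~$\delta$.
\begin{enumerate}
\item[(P)] \emph{Parametrized.} $X$ is the closure of the image of $\varphi=(\psi_1/\psi_0,\dots,\psi_M/\psi_0)$, where $\psi_l\in\bG[x_1,\dots,x_\nu]$. Near $u_0$ we have $w_1=\varphi\circ\xi$ for a holomorphic map $\xi$ with $|\xi(u_0)|\le1/\rho$ and $|\psi_0(\xi(u_0))|\ge\rho$.
\item[(G)] \emph{Graph.} As in (P), where $\nu=n$ and $x_1,\dots,x_n,1/\psi_0$ are among the coordinates of $\varphi$. The last of these may be omitted if $\psi_0=1$. The map $\xi$ then exists automatically.
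\item[(E)] \emph{Equations.} $X$ is the component of $f_1=\dots=f_{M-1}=0$ through $z^0=w_1(u_0)$, where the Jacobian has rank $M-1$, and $q_0z^0\in\bG^M$ for a positive integer $q_0$.
\end{enumerate}
\end{defn}

Type (P) includes the secant varieties of tensor spaces and the variety of four-bar coupler curves. Type (G) includes the incidence variety of any system that can be solved rationally for as many parameters as it has equations. Type (E) describes a monodromy computation on a curve that starts from a rational solution.

\begin{notation}
Fix $\lambda$ so that $2^\lambda$ bounds $M$, $1/\rho$ and the norms of the given polynomials. We require that it also bound $\nu$ and $(2\delta)^n$ for types (P) and (G), and $q_0$ and $(2\delta)^M$ for type (E). Thus $\lambda$ is polynomial in the input size and $\log(1/\rho)$, and B\'ezout's theorem gives $k\le D\le2^\lambda$. All constants implied by $O(\cdot)$ are absolute and computable.
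\end{notation}

\subsection{The gap theorem}\label{sec:main}

\begin{theorem}[Gap for the trace]\label{thm:main}
There is an absolute computable constant $C$ with the following property. Suppose that $k<D$, put $j=\min(k,D-k)$, and let
\[
N\ \ge\ \begin{cases}
C\,n^2\delta^2\lambda\,k&\text{for type {\rm(G)}},\\
C\,(\delta^2+nk/j)\,\lambda\,k&\text{for type {\rm(P)}},\\
C\,M\delta^2\lambda\,k^6&\text{for type {\rm(E)}}.
\end{cases}
\]
Then $|T|>2^{-N}$ at a random test point with probability more than $1/2$.
\end{theorem}

The bound for (G) is optimal up to a factor $O(\log^3k)$ on a family of quadratic maps (Proposition~\ref{prop:sharp}). For (P), linear precision already excludes that a fixed fraction of the points is missing. We do not claim that the exponents for (P) and (E) are sharp, and we have not optimized $C$.

\section{Using the Trace to Build Equations}\label{sec:abel}

In Sections~\ref{sec:abel}--\ref{sec:curve} we assume that $k<D$ and that $|T|\le2^{-N}$ with probability at least $1/2$, and we reach a contradiction for large $C$. Put
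\[
\varepsilon=2^{-N/18},\qquad r=\frac{\rho}{4n(M+2)}=2^{-O(\lambda)},\qquad \cB=\{b:|b-b_0|\le r\}.
\]

\subsection{From one test point to a polydisc}

\begin{lemma}\label{lem:hess}
For $|u-u_0|\le r$, all second derivatives of $\tau$ with respect to $b$ are at most $\varepsilon2^{O(\lambda)}$.
\end{lemma}
\begin{proof}
The function $v=\log(\rho|T|/4k)$ of $m=n(M+2)$ variables is plurisubharmonic and nonpositive near the polydisc of radius $\rho/4$. Its mean over the distinguished boundary is at most $-N/2$. On the concentric polydisc of radius $r=\rho/4m$, the Poisson kernel is at least $\bigl(\frac{m-1}{m+1}\bigr)^m\ge\frac19$, so $v\le-N/18$ there. The second derivatives of $T$ in $c$ at $c=0$ are twice those of $\tau$ in $b$, and Cauchy's estimate finishes the proof.
\end{proof}

\subsection{A rational projection}\label{sec:proj}

The matrices $A$ for which $Az=0$ meets the closure of $X$ at infinity are the zeros of a nonzero polynomial of degree at most $D$ in each row, namely the Chow form of the part at infinity. This polynomial cannot vanish on a grid with $D+1$ values for each entry. We may therefore fix a positive integer $q=2^{O(\lambda)}$ and a matrix $A$ outside its zero set with
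\begin{equation}\label{eq:A}
qA\in\bG^{n\times M},\qquad |A-A_0|\le r\rho/4M .
\end{equation}
The map $z\mapsto b=Az$ is finite of degree $D$ on $X$.

A \emph{form} will mean a linear function $y(z)=\sum y_lz_l$ with integer coefficients bounded by $2^{4\lambda}$. A polynomial in $(b,t)$ is \emph{normalized of degree $d$} if it has total degree $d$ and its coefficient of $t^d$ is $1$. Since the center of projection misses the closure of $X$, the characteristic polynomial
\[
R_y(b,t)=\prod_{z\in X,\ Az=b}\bigl(t-y(z)\bigr),
\]
with the points counted with multiplicity, is normalized of degree $D$. We call $y$ \emph{primitive} if it has degree $D$ over $\bC(b)$ as a function on $X$. A primitive form exists, because its coefficient vector need only avoid $\binom D2$ hyperplanes.

\subsection{Approximate equations}

The next statement is a quantitative converse of Abel's theorem. In the exact setting the converse in this form is due to Wood \cite{Wood}. For its connection with the shock wave equation used below, see Henkin \cite{Henkin}.

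\begin{prop}\label{prop:abel}
Let $y$ be a form and $0\le m\le k$. Let $e_m(b)$ and $h_m(b)$ be the elementary and the complete symmetric function of degree $m$ in the numbers $y(w_i(A,b))$. There are polynomials $\tilde e_m,\tilde h_m$ of degree at most $m$, equal to $1$ for $m=0$, that differ from $e_m,h_m$ by at most $\varepsilon2^{O(k\lambda)}$ on $\cB$. In particular, $P_y=\sum_m(-1)^m\tilde e_m(b)\,t^{k-m}$ is normalized of degree $k$, and
\begin{equation}\label{eq:P}
\bigl|P_y\bigl(b,y(w_1(A,b))\bigr)\bigr|\le\varepsilon2^{O(k\lambda)}\qquad(b\in\cB).
\end{equation}
\end{prop}
\begin{proof}
Let the matrix vary for the moment. Differentiating $Aw_i=b$ gives $A\,dw_i=db-(dA)w_i$. A general slice meets $X$ transversally at smooth points, and there the right side determines $dw_i$. Put $\partial_p=\partial/\partial b_p$ and $\nabla_p=\sum_ly_l\,\partial/\partial A_{pl}$. It follows that $\omega=y(w_i)$ satisfies $\nabla_p\omega=-\omega\,\partial_p\omega$ at general slices, and hence at all slices of the polydisc. The power sums $s_m=\sum_iy(w_i)^m$ thus satisfy $\nabla_p(s_m/m)=-\partial_p(s_{m+1}/(m+1))$. By induction,
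\[
\partial_{p_1}\cdots\partial_{p_{m+1}}s_m=(-1)^{m-1}m\,\nabla_{p_3}\cdots\nabla_{p_{m+1}}\,\partial_{p_1}\partial_{p_2}s_1 .
\]
For $1\le m\le k$, Lemma~\ref{lem:hess} and $m-1$ Cauchy estimates, each shrinking the radius by $r/2k$, bound the right side by $\varepsilon2^{O(k\lambda)}$ at the matrix \eqref{eq:A} and any $b\in\cB$. Hence $s_m$ is within $\varepsilon2^{O(k\lambda)}$ of its Taylor polynomial $\tilde s_m$ of degree $m$ at $b_0$. This error is less than $1$ for large $C$, so both $s_m$ and $\tilde s_m$ are at most $2^{O(m\lambda)}$ on $\cB$.

Each of $e_m$ and $h_m$ is a linear combination of products $s_{m_1}\cdots s_{m_l}$ with $m_1+\dots+m_l=m$, and the moduli of the coefficients add up to $1$. Replacing every $s_i$ by $\tilde s_i$ gives the required polynomials.
\end{proof}

\section{Parametrized Varieties}\label{sec:param}

Let $X$ be of type (P) and let $y$ be a form. For a polynomial $G(b,t)$ of degree at most $m$, put
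\[
G^{[m]}=(q\psi_0)^m\,G\bigl(A\varphi,y(\varphi)\bigr).
\]
This is a polynomial in $x$ of degree at most $m\delta$, and $(GH)^{[m+m']}=G^{[m]}H^{[m']}$. If $G$ is a monomial, then $G^{[m]}$ has coefficients in $\bG$ and norm at most $2^{O(m\lambda)}$.

The matrix of $G\mapsto G^{[m]}$ has exponential size, so a single short vector in its image contradicts nothing. However, all multiples of an approximate equation are approximate equations, and they fill a definite fraction of the space. An integer determinant, in the spirit of \cite{BP}, detects this.

\begin{prop}[No approximate equation of low degree]\label{prop:gap}
Let $y$ be primitive and let $P\in\bC[b,t]$ be normalized of degree $d$. If $1\le a\le\min(d,D-d)$ is an integer, then
\[
\|P^{[d]}\|\ge2^{-O(n\lambda d^2/a)}.
\]
\end{prop}
\begin{proof}
Put $m=2d(n+1)$ and consider the monomials $b^\alpha t^i$ of total degree at most $m$ with $i<d+a$. Let $S$ be their number, and let $S'$ be the number of those with $i\ge d$. Then
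\[
S\le2d\binom{m+n}n,\qquad
S'\ge a\binom{m-2d+n}n\ge a\Bigl(\frac n{n+1}\Bigr)^n\binom{m+n}n\ge\frac a3\binom{m+n}n .
\]
Since $y$ has degree $D\ge d+a$ over $\bC(b)$, the polynomials $(b^\alpha t^i)^{[m]}$ are linearly independent. The exterior product of their coefficient vectors is a nonzero vector over $\bG$, so its Euclidean length is at least~$1$.

For each $i\ge d$, replace $b^\alpha t^i$ by $b^\alpha t^{i-d}P$. This adds a combination of listed monomials of smaller degree in $t$, so the exterior product does not change. Hadamard's inequality gives
\[
1\le2^{O(m\lambda)S}\,\|P^{[d]}\|^{S'}.
\]
The claim follows from $S/S'\le6d/a$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $L\ge\lambda$, and let $x'$ satisfy $|x'|\le2^L$ and $|\psi_0(x')|\ge2^{-L}$. There is a polydisc $\cU$ about $x'$ on which $\psi_0\neq0$, $|\varphi|\le2^{O(\delta L)}$ and $|\varphi-\varphi(x')|\le r\rho/4M$, and such that every $G$ of degree at most $d$ satisfies
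\[
\|G^{[d]}\|\le2^{O(d\delta^2L)}\,\sup_{\cU}\bigl|G(A\varphi,y(\varphi))\bigr| .
\]
\end{lemma}
\begin{proof}
Within distance $1$ of $x'$, the $\psi_l$ and their first derivatives are at most $2^{O(\delta L)}$. The first three properties therefore hold for a radius $\sigma=2^{-O(\delta L)}$. A polynomial $f$ of degree at most $d\delta$ has at most $(\nu+1)^{d\delta}$ terms when expanded in $(x-x')/\sigma$, and each coefficient is at most $\sup_\cU|f|$. Hence
\[
\|f\|\le\bigl((\nu+1)(1+|x'|)/\sigma\bigr)^{d\delta}\sup_\cU|f| .
\]
Apply this to $f=G^{[d]}$, using $|q\psi_0|\le2^{O(\delta L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for type {\rm(P)}]
Apply Lemma~\ref{lem:spread} with $x'=\xi(u_0)$ and $L=\lambda$. If $x\in\cU$ and $|A'-A_0|\le r\rho/4M$, then $|A'\varphi(x)-b_0|\le r/2+r/4$. We claim that on this connected set
\begin{equation}\label{eq:anchor}
\varphi(x)=w_1\bigl(A',A'\varphi(x)\bigr).
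\end{equation}
Differentiating $A_0\varphi(\xi(A_0,b))=b$ shows that $A_0\,d\varphi(x')$ has rank $n$, which is the largest rank that $d\varphi$ attains. By the constant rank theorem, $\varphi$ maps a neighborhood of $x'$ onto a manifold of dimension $n$ transversal to the slice $u_0$. A nearby slice meets this manifold in a single point near $\varphi(x')$, and that point is $w_1$. So \eqref{eq:anchor} holds near $(A_0,x')$, and everywhere by analytic continuation.

Take $y$ primitive. By \eqref{eq:P}, \eqref{eq:anchor} and Lemma~\ref{lem:spread}, $\|P_y^{[k]}\|\le\varepsilon2^{O(k\delta^2\lambda)}$. Proposition~\ref{prop:gap} with $d=k$ and $a=j$ gives $\|P_y^{[k]}\|\ge2^{-O(n\lambda k^2/j)}$. Hence $N=O((\delta^2+nk/j)\lambda k)$, which is false for large $C$.
\end{proof}

\section{Graphs and Linear Precision}\label{sec:graph}

The preceding argument is weakest when few points are missing. In that case we apply it to the missing points instead. They have an approximate equation of small degree $j$, but they may lie far away. We will find one of them whose coordinates have logarithmic size of order $k/j$. The loss in Lemma~\ref{lem:spread} is the product of these two quantities, so $j$ cancels.

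The bound on the size comes from a height estimate that is linear in the true degree $D$. Estimates of this kind follow from Zhang's inequality on successive minima \cite{Zhang}; compare the B\'ezout-type bounds of \cite{DKS}. We give a direct proof from two standard facts \cite[\S1.6, \S2.9]{BG}.
\begin{itemize}
\item \emph{Siegel's lemma.} A system of $U'$ homogeneous linear equations in $U>U'$ unknowns, with integer coefficients bounded by $H\ge1$, has a nonzero integer solution bounded by $(UH)^{U'/(U-U')}$.
\item The \emph{Mahler measure} is multiplicative, and $\Mah(G)\le\|G\|\le2^{v\deg G}\Mah(G)$ in $v$ variables. The measure of $G$ is at least that of its leading coefficient in any one variable. In particular, it is at least $1$ if $G\ne0$ has coefficients in $\bG$.
\end{itemize}

\begin{prop}\label{prop:height}
For $X$ of type {\rm(P)} and any form $y$, we have $\|R_y\|\le2^{O(n\lambda D)}$.
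\end{prop}
\begin{proof}
Write $R_y=R^{D/d}$, where $R$ is the minimal polynomial of $y$ over $\bC(b)$. It is normalized of degree $d$. Put $m=(n+2)d$. The polynomials in $(b,t)$ of degree at most $m$ form a space of dimension $U\le2^{m+n+1}$. The kernel of $G\mapsto G^{[m]}$ consists of the multiples of $R$, so it has dimension at least $\bigl(\frac{n+1}{n+2}\bigr)^{n+1}U\ge U/3$. It is therefore cut out by at most $2U/3$ of the coefficients of $G^{[m]}$.

Siegel's lemma, applied to real and imaginary parts, gives a nonzero $G=RG_1$ with coefficients in $\bG$ and $\|G\|\le2^{O(m\lambda)}$. The polynomials $G$ and $G_1$ have the same leading coefficient in $t$, so $\Mah(G_1)\ge1$. Hence $\Mah(R)\le2^{O(n\lambda d)}$ and $\Mah(R_y)\le2^{O(n\lambda D)}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for type {\rm(G)}]
If $D\ge2k$, then $j=k$ and the result for type (P) applies. So let $j=D-k<k$.

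\emph{A missing point of moderate size.} Choose $b_1$ with $|b_1-b_0|\le r/4$ over which $X$ has $D$ distinct points. For each coordinate function $y$, Proposition~\ref{prop:height} gives
\[
\sum_{z\in X,\ Az=b_1}\log\max(1,|y(z)|)=\log\Mah\bigl(R_y(b_1,\cdot)\bigr)=O(n\lambda k).
\]
Add these inequalities for the coordinates $x_1,\dots,x_n,1/\psi_0$. Because they are coordinates, every point of $X$ equals $\varphi(x)$ for some $x$ with $\psi_0(x)\neq0$. So one of the $j$ points other than the $w_i(A,b_1)$ is $\varphi(x')$, where
\[
|x'|\le2^L,\qquad|\psi_0(x')|\ge2^{-L},\qquad\lambda\le L=O(n^2\lambda k/j).
\]
Let $\cU$ be the polydisc about $x'$ from Lemma~\ref{lem:spread}. Then $A\varphi(\cU)\subset\cB$.

\emph{An equation for the missing points.} Now take $y$ primitive and write $R_y=\sum_iR_i(b)\,t^{D-i}$, so that $\deg R_i\le i$. For $b\in\cB$, the quotient
\[
Q(b,t)=R_y(b,t)\Big/\prod_{i=1}^k\bigl(t-y(w_i(A,b))\bigr)
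\]
is a polynomial in $t$ that vanishes at $y(z)$ for every missing point $z$ over $b$. Expansion at $t=\infty$ shows that
\[
Q(b,t)=\sum_{m=0}^jt^{j-m}\sum_{i=0}^mR_i(b)\,h_{m-i}(b).
\]
Let $\tilde Q$ be obtained by replacing each $h_l$ with $\tilde h_l$. It is normalized of degree $j$. By Propositions~\ref{prop:abel} and~\ref{prop:height}, the coefficients of the powers of $t$ in $Q-\tilde Q$ are at most $\varepsilon2^{O(n\lambda k)}$ on $\cB$.

\emph{The contradiction.} The function $Q(A\varphi,y(\varphi))$ is holomorphic on $\cU$. It vanishes near $x'$, since there $\varphi(x)$ differs from all the $w_i(A,A\varphi(x))$. Hence it vanishes on $\cU$, and $|\tilde Q(A\varphi,y(\varphi))|\le\varepsilon2^{O(n\lambda k+j\delta L)}$ on $\cU$. Lemma~\ref{lem:spread} gives
\[
\|\tilde Q^{[j]}\|\le\varepsilon2^{O(n\lambda k+j\delta^2L)}=\varepsilon2^{O(n^2\delta^2\lambda k)} .
\]
Since $j\le D-j$, Proposition~\ref{prop:gap} with $d=a=j$ gives $\|\tilde Q^{[j]}\|\ge2^{-O(n\lambda j)}$. Thus $N=O(n^2\delta^2\lambda k)$, which is false for large $C$.
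\end{proof}

\section{Curves with a Rational Point}\label{sec:curve}

For type (E), the Taylor expansion at $z^0$ takes the place of the parametrization. A polynomial may vanish there to exponentially high order without vanishing on $X$. We avoid this by building an exact curve of degree at most $k$ from the truncated expansion and substituting it into the given equations.

\begin{proof}[Proof of Theorem~\ref{thm:main} for type {\rm(E)}]
Here $n=1$. We may assume that $q_0$ divides $q$. The identity $A\,\partial w_1/\partial b=1$ shows that the slice is transversal to $X$ whenever $w_1=z^0$. Local uniqueness and analytic continuation, as for \eqref{eq:anchor}, give $w_1(A,b_1)=z^0$ for $b_1=Az^0$. Also $|b_1-b_0|\le r/4$. Put $b=b_1+s$ and $z(s)=w_1(A,b_1+s)$ for $|s|\le r/2$.

\emph{Denominators.} The series $v=z(s)-z^0$ solves the equations $q^\delta f(z^0+v)=0$ and $qAv=qs$. Write them as $Jv+g(v)=(0,\dots,0,qs)$, where $J$ and $g$ have coefficients in $\bG$ and $g$ has order at least $2$. By transversality $E=\det J$ is nonzero, and $|E|\le2^{O(M\delta\lambda)}$. Following Eisenstein, substitute $v=Ev'$ and $s=E^2\sigma$. Then
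\[
v'=\operatorname{adj}(J)\bigl((0,\dots,0,q\sigma)-E^{-2}g(Ev')\bigr),
\]
so the coefficients of $v$ as a series in $\sigma$ lie in $\bG^M$.

\emph{Exact equations for the truncation.} Put $K=2\delta k^4$ and let $y$ be any form. For $G$ of degree at most $k$, let $V(G)\in\bC^K$ list the first $K$ Taylor coefficients in $\sigma$ of $q^{2k}G(b,y(z))$. If $G$ is a monomial, then $V(G)\in\bG^K$. By Cauchy's estimate and \eqref{eq:P}, there is $H=2^{O(KM\delta\lambda)}$ such that $V(G)$ has Euclidean length at most $H$ for monomials and at most $\varepsilon H$ for $G=P_y$.

Suppose that $V(t^k)$ is not in the span of the vectors of the other monomials, and choose a basis of this span among those vectors. Its exterior product with $V(t^k)$ is a nonzero vector over $\bG$, and it equals its exterior product with $V(P_y)$. Hence $1\le\varepsilon H^{(k+1)^2}$. This means $N=O(M\delta^2\lambda k^6)$, which is false for large $C$.

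So there is a normalized $G_y$ of degree $k$ with $\ord_sG_y(b,y(z))\ge K$. One of its $k$ roots $\eta_y$, a Puiseux series in $s$, satisfies
\begin{equation}\label{eq:eta}
\ord_s\bigl(y(z)-\eta_y\bigr)\ge K/k=2\delta k^3 .
\end{equation}

\emph{Assembling the roots.} Let $\theta\ne0$ be a polynomial of degree at most $e$ in $b$ and the $\eta_y$, and suppose that $\theta$ has degree at most $d$ over $\bC(b)$. Then
\begin{equation}\label{eq:liou}
\ord_s\theta\le de .
\end{equation}
Indeed, roots of normalized polynomials are integral over $\bC[b]$ and grow at most linearly at infinity. So the norm of $\theta$ is a nonzero polynomial of degree at most $de$, and no conjugate of $\theta$ has negative order.

Let $\eta_1,\dots,\eta_M$ be the roots attached to the coordinate forms $z_1,\dots,z_M$. We show by induction on $l$ that $\bC(b,\eta_1,\dots,\eta_l)=\bC(b,\eta_y)$ for a form $y$ in the first $l$ coordinates. This is clear for $l=1$. Given $y$, the field $\bC(b,\eta_y,\eta_{l+1})$ has degree at most $k^2$ over $\bC(b)$, so it is generated by $\eta_y+c\,\eta_{l+1}$ for an integer $0\le c\le k^4$. Then $y'=y+c\,z_{l+1}$ is a form. The element $\eta_{y'}-\eta_y-c\,\eta_{l+1}$ has degree at most $k^3$ over $\bC(b)$, and its order exceeds $k^3$ by \eqref{eq:eta}. It is zero by \eqref{eq:liou}, and the induction is complete.

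Thus $\eta=(\eta_1,\dots,\eta_M)$ generates a field of degree at most $k$ over $\bC(b)$. By \eqref{eq:eta}, the elements $f_l(\eta)$ and $A\eta-b$ have order greater than $\delta k$, so they vanish by \eqref{eq:liou}. Since $J$ is invertible, these equations have only one Puiseux solution with constant term $z^0$. Hence $\eta=z(s)$, and $D=[\bC(X):\bC(b)]\le k$, a contradiction.
\end{proof}

\section{The Certified Trace Test}\label{sec:alg}

\begin{algorithm}[Certified trace test]\label{alg}
Given $X$ as in Definition~\ref{def:input}, a partial witness set and an integer $\ell\ge1$, decide whether the set is complete.
\begin{enumerate}
\item Take $N$ from Theorem~\ref{thm:main}, with $j$ replaced by $1$.
\item Repeat $\ell$ times:
\begin{enumerate}
\item Draw a random test point and compute $\tilde T$ with $|\tilde T-T|\le2^{-N-2}$.
\item If $|\tilde T|>2^{-N-1}$, return ``incomplete.''
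\end{enumerate}
\item Return ``complete.''
\end{enumerate}
\end{algorithm}

\begin{theorem}[Correctness of Algorithm~\ref{alg}]
A complete set is always declared complete. An incomplete set is declared complete with probability at most $2^{-\ell}$.
\end{theorem}
\begin{proof}
Let $k=D$. For general $A$, each coordinate of $-\tau$ is the coefficient of $t^{D-1}$ in a normalized characteristic polynomial, as in Section~\ref{sec:proj}. It is affine linear in $b$, so $T$ vanishes identically. If $k<D$, a round is passed only when $|T|\le2^{-N}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
By Cauchy's estimate, it suffices to draw the test point and to compute each witness point to $N+O(\lambda)$ bits. One round therefore consists of moving $k$ points to three nearby slices and refining them by Newton's method. For type (G), the refinement costs $k^{2+o(1)}$ bit operations times a polynomial in the input size, $\delta$ and $\log(1/\rho)$. The points can be refined independently, and only their running sum needs to be stored at high precision.
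\end{remark}

The multiprojective test of \cite{HR} is the trace test after a Segre embedding, so the same bounds govern it. We spell out the case of a generic root count. Let $F\colon\bC^n\to\bC^n$ be a polynomial map over $\bG$. Let $d_e$ be the number of points of the graph $p=F(x)$ on $e$ general linear equations in $x$ and $n-e$ general linear equations in $p$. These numbers are the multidegrees of the graph in $\bP^n\times\bP^n$, and $d_0$ is the generic number of solutions of $F(x)=p$. Let $X$ be the image of the map with coordinates $x_i$, $F_l$ and $x_iF_l$. It is of type (G).

\begin{cor}\label{cor:multi}
Let $u_0$ be the slice $\alpha_1(x)\beta_1(p)=\dots=\alpha_n(x)\beta_n(p)=0$, where the $\alpha_i$ and $\beta_i$ are affine linear. If a partial witness set for $X$ at $u_0$ is complete, then for each $I\subset\{1,\dots,n\}$ exactly $d_{\#I}$ of its points satisfy $\alpha_i=0$ for $i\in I$ and $\beta_i=0$ for $i\notin I$. Hence Algorithm~\ref{alg} certifies all multidegrees, including the generic root count, at a precision linear in the number of points.
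\end{cor}
\begin{proof}
The degree of $X$ is $D=\sum_Id_{\#I}$. The variety $X$ is smooth and $A\,\partial w_i/\partial b$ is the identity, so each $w_i(u_0)$ is an isolated point of the section. The slice is the union of the $2^n$ linear slices indexed by the sets $I$, and the one indexed by $I$ has at most $d_{\#I}$ isolated points on $X$. Since $k=D$, all these bounds are attained.
\end{proof}

For an arbitrary parametrized system restricted to a line with coordinate $s$, one adjoins the products $sx_i$ as new variables. Given one nonsingular rational solution, the resulting curve is of type (E).

\section{Trace Test Examples}\label{sec:ex}

\subsection{Linear precision is necessary}

\begin{prop}\label{prop:sharp}
For all large $n$ there is a graph of type {\rm(G)} with $\delta=2$ and an incomplete partial witness set with $\lambda=O(n)$ and $k<2^n$, such that $|T|\le2^{-2^{n-1}+O(n)}$ at every test point.
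\end{prop}

So this family needs at least $k/2-O(n)$ bits, while Theorem~\ref{thm:main} asks for $O(n^3k)$. Comparing the theorem with the proposition also shows that $n=O(\log k)$.

\begin{proof}
Let $X\subset\bC^{2n}$ be the graph of $g=(g_1,\dots,g_n)$, where
\[
g_1=x_1^2,\qquad g_i=x_i^2-x_{i-1}x_n\quad(1<i<n),\qquad g_n=x_n(x_n-2x_{n-1}).
\]
Define $p$ by $p_n=1$, $p_{n-1}=1/2$ and $p_{i-1}=p_i^2$ for $1<i<n$. Then $p_1=2^{-2^{n-2}}$ and $g(p)=(p_1^2,0,\dots,0)$. Put $B=2^{-10}p_1^{-2}$.

Consider the slices whose matrix is within $c/n$ of that of $g(x)-(x_n,0,\dots,0)=b$, for a small constant $c>0$, and with $|b|\le B$. The $g_i$ have no common zero but the origin, so each such slice has $D=2^n$ solutions with multiplicity. Every solution satisfies
\[
|g(x)-(x_n,0,\dots,0)|\le|x|/8+2|b| .
\]

Suppose that $m=|x|\ge32\max(1,|b|)$. Then $|g(x)|\le2m<m^2/2$. This forces $|x_n|\ge m/2$, since otherwise $|g_i(x)|\ge m^2/2$ for an index with $|x_i|=m$. Hence $|x_1|^2\ge m/4$. The vector $\zeta=x/x_n$ satisfies $|\zeta|\le2$ and $|g(\zeta)|\le8/m$. Therefore $|\zeta_{n-1}-p_{n-1}|\le4/m$ and $|\zeta_{i-1}-p_{i-1}|\le3|\zeta_i-p_i|+8/m$ for $1<i<n$. It follows that $|x_1|\le p_1m+3^n$, so $m/4\le2p_1^2m^2+2\cdot9^n$. We conclude that
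\[
m\le16\cdot9^n\qquad\text{or}\qquad m\ge64B .
\]

For large $n$, no solution has $|x|=32B$. The solutions with $|x|<32B$ thus have a constant number $k$, and their trace is holomorphic. At the central slice with $b=0$, the solution $x=0$ is among them and the solution $x=p/p_1^2$ is not. So $1\le k<2^n$. The trace is $O(2^nB)$ for $|b|\le B$. By Cauchy's estimate its second derivatives in $b$ are $O(2^n/B)$ for $|b|\le1$, which gives the bound on $T$. For $|b|\le1$ the $k$ points have coordinates at most $2^{O(n)}$.

It remains to find a polydisc of radius $2^{-O(n)}$ on which the points are distinct. Multiple solutions occur only on the discriminant, a nonzero polynomial of degree $d=2^{O(n)}$ in the $O(n^2)$ entries of the slice. Let $u_0$ maximize its modulus on the polydisc of radius $c/2n$ about the central slice. By Bernstein's inequality it has no zero within distance $c'/(dn^3)$ of $u_0$, for an absolute constant $c'>0$. So Definition~\ref{def:pws} holds with $\rho=2^{-O(n)}$.
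\end{proof}

\subsection{The rational point is necessary}

\begin{example}
The equations $2v_1=1$, $v_{i+1}=v_i^2$ for $i<m$, and $xy=v_m$ define an irreducible conic in $\bC^{m+2}$. Take the slice $x+y=1$ and the single point with $(x,y)$ near $(1,0)$. This is an incomplete partial witness set with $k=1$ and radius of order $1/m$. The point stays within $O(v_m)$ of the intersection of the slice with the line on which $y=0$ and the $v_i$ take their given values. That intersection is affine linear in $b$, so $|T|=O(2^{-2^{m-1}})$. Hence, for equations alone, no polynomial precision makes the trace test sound. One nonsingular rational witness point of small height is enough to restore it.
\end{example}

\end{document}
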